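\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\mm}{\mathbf m}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Curves on complete intersection fourfolds]{Deformations and genera of curves on complete intersection fourfolds with $\omega_X=\OO_X(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are eleven families of complete intersection fourfolds with $\omega_X=\OO_X(1)$. They are the only complete intersection fourfolds of general type whose general member contains lines. We prove that a very general member of each family is algebraically hyperbolic outside its finitely many lines. In particular, it contains no elliptic curves, and its only rational curves are lines. We lift a curve to a flag variety and compare the Harder--Narasimhan filtration of the normal sheaf of the lift with those of the bundles of linear and quadratic forms vanishing at the moving point. This reduces the problem to a height inequality for curves over function fields.
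\end{abstract}

\maketitle

\section{Introduction}

A variety $X\subset\PP^n$ is \emph{algebraically hyperbolic outside} a closed subset $Z$ if, for some $\varepsilon>0$, every integral curve of degree $e$ and geometric genus $g$ in $X$ which is not contained in $Z$ satisfies $2g-2\geq\varepsilon e$. The conjectures of Lang and Demailly predict that a variety of general type has this property for some $Z\neq X$. For a complete intersection, the smallest candidate for $Z$ is the union of the lines.

\begin{question}\label{q}
When is a very general complete intersection algebraically hyperbolic outside its lines?
\end{question}

Hypersurfaces without lines were treated by Clemens, Ein, Voisin, Pacienza, Clemens--Ran, Coskun--Riedl and Yeong (see \cite{Cl86,E,Vo,ClR,CR19,Ye} and their references), and the last case, the sextic threefold, by Lou and Zhao \cite{LZ}. Algebraically hyperbolic very general complete intersections are classified in \cite{BP,GB}.

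Less is known when there are lines. For hypersurfaces of degree $d$, Coskun and Riedl \cite{CR22} prove hyperbolicity outside the lines if $d\geq(3n+2)/2$. They also show that all rational curves are lines if $d\geq 3n/2$, and they leave open whether this holds for $d=(3n-1)/2$. For $d=2n-3$ and $n\geq 6$, the statement on rational curves is due to Pacienza \cite{Pa}. None of these results reaches a fourfold with lines. On the septic fourfold, rational curves other than lines have been excluded up to degree $16$ (see \cite{Co}).

In this article we answer Question~\ref{q} for all the fourfolds of general type that contain lines, in any codimension.

\subsection{The eleven families}
Let $X\subset \PP^n$, $n=c+4$, be a general complete intersection of type $(d_1,\dots,d_c)$, with all $d_i\geq2$. It is of general type if and only if $\sum(d_i-1)\geq 6$, and it contains lines if and only if $\sum(d_i-1)\leq6$ (see \cite{DM}). So we assume throughout that
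\[
\textstyle\sum d_i=c+6,\qquad\text{that is,}\qquad \omega_X=\OO_X(1).
\]
The possibilities are the following.
\begin{center}
\begin{tabular}{c|l}
\hline
$n$ & Type\\
\hline\hline
$5$ & $(7)$\\
$6$ & $(6,2)$, $(5,3)$, $(4,4)$\\
$7$ & $(5,2,2)$, $(4,3,2)$, $(3,3,3)$\\
$8$ & $(4,2,2,2)$, $(3,3,2,2)$\\
$9$ & $(3,2,2,2,2)$\\
$10$ & $(2,2,2,2,2,2)$\\
\hline
\end{tabular}
\end{center}

\subsection{Statements of the main results}

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $X$ be a very general complex complete intersection fourfold with $\omega_X=\OO_X(1)$. Then every integral curve in $X$ of degree $e\geq2$ and geometric genus $g$ satisfies
\[
2g-2\geq\varepsilon e .
\]
\end{theorem}

\begin{corollary}
Such a fourfold contains no curve of geometric genus $1$, and its only rational curves are its finitely many lines.
\end{corollary}

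\subsection{Brief sketch of the arguments}

\noindent\underline{Step 1.} As in the work of Clemens, Ein and Voisin, the normal sheaf $N$ of a curve $C$ is a quotient of a sum of kernel bundles. Since $N$ has rank $3$, this only yields $2g-2\geq-2e$.

\smallskip
\noindent\underline{Step 2.} We attach to the points of $C$ a family of lines, planes or $3$-planes, and work with the normal sheaf of the resulting lift to a flag variety. For lines, this idea and the integrability argument behind it come from \cite{Vo,Cl03,ClR}. The use of the degree of the resulting scroll comes from \cite{ClR,CR19}. For planes and $3$-planes the lifted normal sheaf has large rank, and multiplication by quadrics then gives a better bound than multiplication by linear forms.

\smallskip
\noindent\underline{Step 3.} The outcome is that either the genus is large, or the moving point of $C$ lies on a large system of quadrics of small height. For $g\leq1$ the system is constant, and a dimension count excludes $C$.

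\smallskip
\noindent\underline{Step 4.} For $g\geq2$ the quadrics cut out a family of curves in $X$, which have genus at least $2$ by Step 3. The curve $C$ gives a section of this family. We bound its degree by the logarithmic Bogomolov--Miyaoka--Yau inequality, in the manner of \cite{Ta}.

\subsection{Organization of this article}
Section~\ref{s2} contains the tools. Section~\ref{s3} studies the three possible types of normal sheaf. Theorem~\ref{main} is proved in Section~\ref{s4}.

\medskip
\begin{center}\textit{Notations and conventions.}\end{center}
\begin{enumerate}
\item We work over $\mathbb C$. We put $d=\max d_i\leq7$, $V_b=H^0(\OO_{\PP^n}(b))$, $\bV=\bigoplus V_{d_i}$ and $\bV_b=\bigoplus V_{d_i-b}$ for $b=1,2$. The equations of $X$ are $F=(F_i)\in\bV$.
\item For a smooth curve $C$ with a map of degree $e$ to $\PP^n$, we put $M_b=\ker(V_b\otimes\OO_C\to\OO_C(b))$ and $\bM=\bigoplus M_{d_i}$. Thus $\deg M_b=-be$. The image of a general point of $C$ is called $p$. The fibers there are $m_b$ and $\mm$, the forms vanishing at $p$.
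\item On $\PP^n\times C$, we denote the hyperplane class by $H$ and the class of a fiber over $C$ by $f$. We put $\tau=\max\{2g-2,0\}$, where $g$ is the genus of $C$. The symbol $O(\tau)$ denotes a number bounded in absolute value by an absolute constant times $\tau$. \emph{In particular it is zero if $g\leq1$.}
\item The \emph{slopes} of a vector bundle $E$ on $C$ are its Harder--Narasimhan slopes, counted with multiplicity. We write $E_{\leq t}$ for the largest quotient of $E$ with all slopes $\leq t$, and $r_E(t)$ for its rank. Slopes add under tensor and symmetric products (see \cite{HL}).
\item We use two facts without comment. A globally generated sheaf on $C$ has degree $\geq0$. If $E$ is a subsheaf of a trivial bundle, then every quotient of $E$ has degree $\geq\deg E$.
\end{enumerate}

\section{Results on deformations of curves and on heights}\label{s2}

\subsection{Preliminaries on subvarieties of low degree}

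\begin{lemma}\label{count}
Let $X$ be general.
\begin{enumerate}
\item $X$ contains only finitely many lines.
\item $X$ contains no plane conic (even a reducible or nonreduced one), no twisted cubic, and no integral plane curve of degree $\geq3$ and geometric genus $\leq1$.
\item If $c\geq3$, no surface in $X$ lies in a $3$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare the number of parameters of each subscheme with the number of conditions it imposes on $\bV$. These are $2c+6$ and $2c+6$ for lines, $3c+11$ and $3c+12$ for conics, and $4c+16$ and $4c+18$ for twisted cubics. In particular $X$ contains no plane, so a plane curve in $X$, or a surface of a $3$-plane in $X$, has degree $k\leq d$.

Integral curves of degree $k\geq 3$ and genus $\leq1$ in a given plane depend on at most $3k$ parameters \cite{Za}. In $\PP^n$ this gives at most $3(c+2)+3k$ parameters. They impose at least $3(c+6)+k(k-3)/2$ conditions, and the difference is $(k^2-9k+24)/2>0$.

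Integral surfaces of degree $k\geq2$ in $3$-planes depend on $4(c+1)+\binom{k+3}3-1$ parameters and impose at least $\binom{k+3}3-1+9(c-1)$ conditions. The latter number is larger if $c\geq3$.
\end{proof}

\subsection{Scrolls and supports}
In this subsection $X$ is general and $C\to X$ is the normalization of a curve of degree $e\geq2$. By Lemma~\ref{count}, $p$ lies on no line of $X$.

\begin{definition}
A \emph{$k$-scroll} $\Lambda$ is a quotient bundle $M_\Lambda=M_1/I_\Lambda$ of rank $k$, that is, a family of $k$-planes through the points of $C$. We put $Q_\Lambda=(V_1\otimes\OO_C)/I_\Lambda$. The \emph{height} of $\Lambda$ is
\[
\delta_\Lambda=\deg Q_\Lambda=-\deg I_\Lambda=e+\deg M_\Lambda\geq0 .
\]
For a quotient bundle $R$ of $\bM$ and $b=1,2$, multiplication of forms gives a map $M_b\to R\otimes\bV_b^*$. We call its kernel $I_b(R)$, its image $E_b(R)$, and the rank of its image $h_b(R)$. We say that $R$ is \emph{supported on $\Lambda$} if $I_\Lambda\subset I_1(R)$.
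\end{definition}

Note that $h_b(R)\geq1$ if $R\ne0$. The slopes of $E_b(R)$ are at most the largest slope of $R$. Applying this to $R_{\leq t}$, we get
\begin{equation}\label{hn}
h_b(R_{\leq t})\leq r_{E_b(R)}(t)\leq r_{M_b}(t).
\end{equation}

\begin{lemma}\label{compare}
Let $R_0$ be a quotient bundle of $\bM$ and let $\alpha,\beta\geq0$. Assume that $\rk R\leq\alpha h_1(R)+\beta h_2(R)$ for all quotient bundles $R$ of $R_0$, with equality for $R=R_0$. Then
$\deg R_0\geq\alpha\deg E_1(R_0)+\beta\deg E_2(R_0)$.
\end{lemma}

\begin{proof}
By \eqref{hn}, $r_{R_0}\leq\alpha\, r_{E_1(R_0)}+\beta\, r_{E_2(R_0)}$. Now use $\deg E=a\rk E-\int_{-\infty}^a r_E(t)\,dt$, for $a\gg0$.
\end{proof}

Let $\Sigma\subset\PP^n\times C$ be an integral surface which contains the graph of $C$ and is not contained in $X\times C$. Intersecting $\Sigma$ with some $F_i=0$ gives
\begin{equation}\label{bezout}
e\leq d\,(H^2\cdot\Sigma).
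\end{equation}
In particular $e\leq d\,\delta_\ell$ for every $1$-scroll $\ell$.

\begin{lemma}\label{line}
Let $R$ be of rank $k$ and supported on a $1$-scroll $\ell$.
\begin{enumerate}
\item We have $\deg R\geq k(\delta_\ell-e)+(k-c)\delta_\ell$. If $k=c+5$, the coefficient $k-c$ can be replaced by $d+2$.
\item If $h_2(R)=1$, then $k\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $R$ is a quotient of $M_\ell\otimes\bigoplus\mathrm{Sym}^{d_i-1}Q_\ell$. The two slopes of $Q_\ell$ are nonnegative and add up to $\delta_\ell$. So the $k_i$ smallest slopes of $\mathrm{Sym}^{d_i-1}Q_\ell$ add up to at least $\binom{k_i}2\delta_\ell$. Hence $\deg R\geq k(\delta_\ell-e)+\sum\binom{k_i}2\delta_\ell$ for some integers $0\leq k_i\leq d_i$ with sum $k$. We have $\binom{k_i}2\geq k_i-1$. If $k=c+5$, some $k_i$ is at least $d-1$, so $\sum\binom{k_i}2\geq5+\binom{d-2}2\geq d+2$. This proves (1).

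In (2), $I_2(R)$ contains a form which is nonzero on the line. Modulo this form and the ideal of the line, each $m_{d_i}$ has dimension one.
\end{proof}

If $R$ is supported on a $2$-scroll $\Pi$, we view $I_2(R)$ as a system of conics, that is, as a subbundle of $\ker(\mathrm{Sym}^2Q_\Pi\to\OO_C(2))$. This kernel has rank $5$ and degree $4\delta_\Pi-2e$. If $h_2(R)=4$, the system is a single family of conics $\Gamma$. We put $\delta_\Gamma=H^2\cdot\Gamma=2\delta_\Pi-\deg I_2(R)$, and then $e\leq d\,\delta_\Gamma$ by \eqref{bezout} and Lemma~\ref{count}. We obtain
\begin{equation}\label{E2}
\deg E_2(R)=\begin{cases}4\delta_\Pi-2e&\text{if }h_2(R)=5,\\ \delta_\Gamma+2(\delta_\Pi-e)&\text{if }h_2(R)=4.\end{cases}
\end{equation}

\begin{lemma}\label{plane}
Assume $h_1(R)=2$ and $h_2(R)\leq3$. At the general point of $C$, one of the following holds.
\begin{enumerate}
\item The conics in $I_2(R)$ have no common factor, and $\rk R\leq c\,h_2(R)$.
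\item $I_2(R)=L\cdot P$ for a linear form $L$ and a pencil $P$ of linear forms on the plane, $h_2(R)=3$, and $\rk R\leq2c+6$.
\end{enumerate}
In both cases $\rk R\leq 2c+6$. If equality holds, then the kernel of $\mm\to R$, restricted to the plane, is $I_2(R)\cdot\bV_2$.
\end{lemma}

\begin{proof}
The fiber of $R$ is a quotient of $\bigoplus m_{d_i}/(I_2(R)V_{d_i-2})$, taken on the plane. If the system contains two coprime conics, multiplication by a general linear form is surjective on the quotient ring from degree $2$ on. So each summand has dimension at most $h_2(R)$. Otherwise there is a common linear factor $L$. The system is not $L\cdot V_1$, since $L\notin I_1(R)$. Hence it is $L\cdot P$, and the summands have dimension $d_i+1$. The last assertions follow because $c\leq6$.
\end{proof}

\subsection{Normal sheaves of lifts}\label{setup}
Suppose that a very general $X$ contains an integral curve of degree $e\geq2$ and geometric genus $g$. The group $\mathrm{GL}_{n+1}$ acts on $\bV$ with finite general stabilizer, as $X$ is of general type. Choose a family of such curves over an \'etale cover of a general slice to the orbits, normalize it, and translate it by the group. After shrinking we get an \'etale map $U\to\bV$, a smooth projective family $\mathcal C\to U$ of curves of genus $g$, and a map $\mathcal C\to\PP^n$, all equivariant. Each fiber $C$ maps birationally onto a curve of degree $e$ in the corresponding $X$. From now on $C$ is a very general fiber.

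We call a $k$-scroll $\Lambda$ \emph{invariant} if it comes from an equivariant rational lift of $\mathcal C\to\PP^n$ to the variety $\mathrm{Fl}$ of pointed $k$-planes. Such a lift is regular along $C$. Let $\widetilde X\subset \mathrm{Fl}$ be the preimage of $X$, and let $N_\Lambda$ be $T_{\widetilde X}|_C/T_C$ modulo torsion. For $k=0$ we omit the subscript $\Lambda$. The relative tangent bundle of $\mathrm{Fl}\to\PP^n$ restricts to $\Hom(I_\Lambda,M_\Lambda)$, so
\begin{equation}\label{deg}
\deg N\leq\tau-e,\qquad
\deg N_\Lambda\leq\tau-e+(n-k)(\delta_\Lambda-e)+k\delta_\Lambda,\qquad \rk N_\Lambda=3+k(n-k).
\end{equation}

\begin{lemma}\label{normal}
There are compatible surjections $\mu\colon\bM\to N$ and $\mu_\Lambda\colon\bM\to N_\Lambda$ with the following properties.
\begin{enumerate}
\item If a linear vector field $\xi\in\mathfrak{gl}_{n+1}$ is tangent to $X$ at $p$, then $\mu_\Lambda(\xi F)$ is, up to sign, the class of $\xi$. In particular it vanishes if $\xi$ fixes the flag.
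\item For each quotient bundle $R$ of $N_\Lambda$ there is a common quotient bundle $R'$ of $R$ and $N$ with $\rk R\leq(n-k)h_1(R)+\rk R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $G\in\bV$ is a tangent vector to $U$, so it defines a section $s_G$ of $T_{\mathrm{Fl}}|_C/T_C$. Differentiating the equations gives
\begin{equation}\label{dF}
dF(s_G)=-G|_C\quad\text{in }\textstyle\bigoplus\OO_C(d_i).
\end{equation}
Hence the $\OO_C$-linear extension of $G\mapsto s_G$ sends $\bM$ to $T_{\widetilde X}|_C/T_C$. This defines $\mu_\Lambda$. By equivariance, (1) holds at every point of $C$. It implies surjectivity, since $\mathrm{Fl}$ is homogeneous.

By (1), the kernel of $N_\Lambda\to N$ is spanned at the general point by the $\mu_\Lambda(x\,\partial_vF)$, where $x\in m_1$ and $v$ runs over $n-k$ vectors spanning a complement to the $k$-plane. Their images in $R$ span at most $(n-k)h_1(R)$ dimensions. This gives (2).
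\end{proof}

Near a general point of $\mathcal C$, the fiber $Y_\Lambda$ of $\mathcal C\to\mathrm{Fl}$ is a submanifold of the vector space $\mm$, with tangent space $T_\Lambda=\ker\mu_\Lambda$. If $G,G'$ are vector fields tangent to $Y_\Lambda$, then
\begin{equation}\label{bracket}
\partial_GG'-\partial_{G'}G\in T_\Lambda .
\end{equation}
Let $\varphi\colon T\to\Hom(I_\Lambda,M_\Lambda)$ be the derivative of the $k$-plane along $Y$. Its kernel is $T_\Lambda$. Put $\bI=I_\Lambda\cdot\bV_1\subset\mm$. For $w\in\Hom(I_\Lambda,M_\Lambda)$ and $G=\sum z_aG_a\in\bI$, with $z_a\in I_\Lambda$, put $w*G=\sum w(z_a)G_a\in\mm/\bI$. Applying \eqref{bracket} on $Y$ to local sections of $T\cap\bI$, we get the symmetry used by Voisin \cite{Vo}:
\begin{equation}\label{sym}
\varphi(G)*G'\equiv\varphi(G')*G\pmod{T+\bI}\qquad\text{for all }G,G'\in T\cap\bI .
\end{equation}

\subsection{A height inequality}

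\begin{proposition}\label{height}
For each $k$ there is a constant $K$ with the following property. Let $C\to\PP^n$ be a map of degree $e$ from a smooth curve of genus $g\geq2$. Let $S\subset\PP^n\times C$ be an integral surface containing its graph. Assume that the general fiber of $S\to C$ has degree $k$ and that its components have geometric genus $\geq2$. Then $e\leq K(m+2g-2)$, where $m=H^2\cdot S$.
\end{proposition}

\begin{proof}
After a general linear projection we may assume $n=2$, so that $S\equiv kH+mf$. If $p$ is a singular point of its fiber, we intersect $S$ with a general polar and get $e\leq(2k-1)m$.

Otherwise the general fiber is irreducible, say of geometric genus $\gamma\geq 2$, and the graph lifts to a resolution $\widetilde S$. It gives a section $Z$ of the relatively minimal model $\pi\colon S_0\to C$, which is a minimal surface of general type. The divisor $K_\pi=K_{S_0/C}$ is nef by Arakelov's theorem. Put $h=K_\pi\cdot Z=-Z^2\geq0$. Since $\omega_{S/C}\equiv(k-3)H+mf$, adjunction gives
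\[
\deg\pi_*\omega_{S_0/C}\leq\gamma m,\qquad H\cdot K_\pi\leq(2k-3)m,
\]
where classes on $S_0$ are pulled back to $\widetilde S$.

The logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Sa,Mi} says that $(K_{S_0}+Z)^2\leq3\chi_{\mathrm{top}}(S_0\setminus Z)$ when $Z$ is a smooth curve and $K_{S_0}+Z$ is nef and big, as is the case here. Equivalently, $K_{S_0}\cdot Z\leq4(g-1)+3c_2(S_0)-K_{S_0}^2$. By Noether's formula this reads
\[
h\leq(2\gamma-1)(2g-2)+36\deg\pi_*\omega_{S_0/C}-4K_\pi^2\leq(2\gamma-1)(2g-2)+36\gamma m .
\]
By the Hodge index theorem, $|D|=\sqrt{-D^2}$ is a seminorm on the classes of $\widetilde S$ which have degree zero on the fibers. With $\kappa=2\gamma-2$ we have
\[
\kappa(H-kZ)=(\kappa H-kK_\pi)+k(K_\pi-\kappa Z),
\]
and
\[
|H-kZ|^2\geq2ke-m,\qquad|\kappa H-kK_\pi|^2\leq2\kappa k\,H\cdot K_\pi,\qquad|K_\pi-\kappa Z|^2\leq(2\kappa+\kappa^2)h .
\]
Since $\gamma$ is bounded in terms of $k$, the triangle inequality finishes the proof.
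\end{proof}

\section{Normal sheaves of curves on the fourfolds}\label{s3}

We keep the notation of \S\ref{setup}. The aim of this section is the following result.

\begin{theorem}\label{tri}
At least one of the following holds.
\begin{itemize}
\item[(a)] $e=O(\tau)$.
\item[(b)] There is a subbundle $J\subset M_2$ of corank at most $6$ with $\deg J=O(\tau)$.
\item[(c)] $c\geq3$, $g\geq2$, and there is a $3$-scroll of height at most $\tau$.
\end{itemize}
\end{theorem}

If there is a $k$-scroll of height $O(\tau)$ with $k\leq2$, then the quadrics containing it give (b). We divide the proof according to the fiber of $N$ at a general point of $\mathcal C$.
\begin{itemize}
\item[] \emph{Type I.} It has a two-dimensional quotient supported on a line through $p$.
\item[] \emph{Type II.} It is not of type I, and $h_1(N)=2$.
\item[] \emph{Type III.} All other cases. Then $\rk R\leq h_1(R)$ for every quotient bundle $R$ of $N$.
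\end{itemize}

\subsection{Curves of type I}

\begin{proposition}
If $C$ is of type I, then $\tau\geq2e/7$.
\end{proposition}

\begin{proof}
Two quotients of dimension $2$ of the fiber of $N$ have a nonzero common quotient, and this cannot be supported on two different lines through $p$. So the line is unique. It defines an invariant $1$-scroll $\ell$, say of height $\delta$.

Let $R$ be the two-dimensional quotient. Then $T\cap\bI$ has codimension at most $1$ in $\bI$. Put $W=\varphi(T\cap\bI)$. The map
\[
\bI\to\Hom(W,R),\qquad G\mapsto(w\mapsto w*G),
\]
is surjective, because $m_1\otimes\bV_1\to R$ is. By \eqref{sym} it vanishes on $T_\ell\cap\bI$, which has codimension at most $\dim W+1$ in $\bI$. Thus $2\dim W\leq\dim W+1$, and this codimension is at most $2$.

Therefore the image of $I_\ell\otimes\bV_1$ in $N_\ell$ has rank $j\leq2$, and its degree is at least $-j\delta$. The quotient by its saturation is supported on $\ell$ and has rank $c+6-j$. If $j=0$, then $T_\ell=\bI$, since $\dim\mm/\bI=c+6$. But $T_\ell$ contains $(d_iF_i)$, by Lemma~\ref{normal}(1) for the Euler field, so the line would lie in $X$. Hence $j$ is $1$ or $2$.

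By \eqref{deg}, $\deg N_\ell\leq\tau-e+(c+3)(\delta-e)+\delta$. Lemma~\ref{line} now gives $\tau\geq2\delta$ if $j=2$, and $\tau\geq(d+2)\delta-e$ if $j=1$. Since $e\leq d\delta$, we get $\tau\geq2\delta\geq2e/7$ in both cases.
\end{proof}

\subsection{Curves of type II}
Here $N$ is supported on an invariant $2$-scroll $\Pi$. We write $\delta=\delta_\Pi$ and $M=M_\Pi$. Lemma~\ref{compare} applies to $N$ with $(\alpha,\beta)=(3/2,0)$ and gives
\begin{equation}\label{first}
2\tau\geq3\delta-e .
\end{equation}

\begin{proposition}
If $N_\Pi$ is not supported on $\Pi$, then $2\tau\geq3\delta$. Hence {\rm(b)} holds.
\end{proposition}

\begin{proof}
\underline{Step 1.} Let $B$ be the image of $\bV_1\otimes\OO_C\to\Hom(M,N)$. We show that $\rk B=2$.

At the general point we have $\bI\subset T$, and $W=\varphi(\bI)\subset I_\Pi^*\otimes M$ is nonzero by hypothesis. View $\lambda\in N^*$ as a linear map $M\to\bV_1^*$. A three-dimensional space of maps of rank $\leq1$ on the two-dimensional space $M$ has a common kernel. Since $C$ is not of type I, a general $\lambda$ is therefore injective.

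By \eqref{sym}, for every $\lambda'\in N^*$ the space $(1\otimes\lambda')W\subset\bI^*$ annihilates $\ker\varphi|_{\bI}$. The annihilator of $\ker\varphi|_{\bI}$ has dimension $\dim W$, so it equals $(1\otimes\lambda)W$. Let $M'\subset M$ be the smallest subspace with $W\subset I_\Pi^*\otimes M'$. Then $\lambda'(M')\subset\lambda(M')$ for all $\lambda'$. If $\dim M'=1$, a two-dimensional subspace of $N^*$ vanishes on $M'$, and $C$ is of type I. So $M'=M$, all the $\lambda'$ take values in $\lambda(M)$, and $\rk B=2$.

\underline{Step 2.} The kernel $\mathcal K$ of the surjection $M\otimes B\to N$ is a line bundle. Its general fiber is spanned by a tensor of rank two. Indeed, a tensor $x\otimes b$ in $\mathcal K$ would give a two-dimensional quotient of $N$ supported on the line $x=0$. Taking the determinant gives $2\deg\mathcal K\leq\deg M+\deg B$, and so
\begin{equation}\label{NB}
2\deg N\geq3(\delta-e+\deg B).
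\end{equation}
Write $[G]\in B$ for the class of $G\in\bV_1$. If $x,y$ is a local basis of $M$ and $A\in\bV_2$, then $x\otimes[yA]-y\otimes[xA]$ lies in $\mathcal K$. This defines a map
\[
\nu\colon\bV_2\otimes\OO_C\to\mathcal K\otimes(\det M)^{-1}.
\]
At the general point, $[xA]=\nu(A)b_1$ and $[yA]=\nu(A)b_2$ for some basis $b_1,b_2$ of $B$. Let $\mathcal A=\ker\nu$. Multiplication $V_1\otimes\mathcal A\to B$ kills $M_1\otimes\mathcal A$, so it induces a map $\mathcal A(1)\to B$.

We claim that this map is nonzero. Let $v$ be a vector tangent to $X$ at $p$. Then $\partial_vF$ vanishes at $p$, so on the plane we can write $\partial_vF=xA+yA'$. By Lemma~\ref{normal}(1) we have $[\partial_vF]=0$, hence $A,A'\in\mathcal A$. Let $x_0\in V_1\setminus m_1$. If the map were zero, we would have $[x_0A]=[x_0A']=0$, and so $\mu(x_0\,\partial_vF)=0$ for all such $v$. This contradicts Lemma~\ref{normal}(1).

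Since $B$ is globally generated, the claim gives $\deg B\geq e+\deg\mathcal A$. If $\nu=0$, then $\deg\mathcal A=0$. If $\nu\neq0$, then $\deg\mathcal A\geq\deg M-\deg\mathcal K\geq(\delta-e-\deg B)/2$. In both cases $3\deg B\geq e$. Now \eqref{NB} and \eqref{deg} give $2\tau\geq3\delta$.
\end{proof}

\begin{proposition}
If $N_\Pi$ is supported on $\Pi$, then $\tau\geq\delta$ or $\tau\geq e/10$. Hence {\rm(a)} or {\rm(b)} holds.
\end{proposition}

\begin{proof}
By \eqref{deg}, $N_\Pi$ has rank $2c+7$ and
\begin{equation}\label{degPi}
\deg N_\Pi\leq\tau-e+(c+2)(\delta-e)+2\delta .
\end{equation}

\underline{Step 1.} The nonzero quotient bundles $R$ of $N_\Pi$ with $h_2(R)\leq3$ satisfy the following bounds.
\[
\begin{array}{c|c|c|c|c}
(h_1,h_2)&(1,1)&(1,2)&(2,h_2),\ h_2\leq2&(2,3)\\\hline
\rk R\leq&c&c+3&c\,h_2&2c+5
\end{array}
\]
The first three follow from Lemmas~\ref{line}(2), \ref{normal}(2) and \ref{plane}. Suppose the last one fails. By Lemmas~\ref{plane} and \ref{normal}(1), on the plane we then have $m_1\cdot\partial_vF\subset I_2(R)\bV_2$ for all directions $v$ of the plane. In case (2) of Lemma~\ref{plane} it follows that $L$ divides all these $\partial_vF_i$, so $L^2$ divides all the $F_i$ and $X$ contains a double line. In case (1) we have $c=6$, so the $\partial_vF_i$ are linear. They must vanish, as the pencil $I_2(R)$ has no common factor, so $X$ contains the plane. Both conclusions contradict Lemma~\ref{count}.

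In particular $h_2(N_\Pi)\geq4$. If $h_2(N_\Pi)=5$, Lemma~\ref{compare} applies with $(\alpha,\beta)=(c+1,1)$. Together with \eqref{E2} and \eqref{degPi}, it gives $\tau\geq\delta$.

So assume $h_2(N_\Pi)=4$, and let $\Gamma$ be the corresponding family of conics. Now Lemma~\ref{compare} applies with $(\alpha,\beta)=(c-\frac12,2)$ and gives $2\tau\geq4\delta_\Gamma-e-\delta$. Combining this with \eqref{first}, we get $2\tau\geq3\delta_\Gamma-e$. If $\delta_\Gamma\geq2e/5$ we are done. We assume from now on that $\delta_\Gamma<2e/5$.

\underline{Step 2.} We show that the general conic is singular. Suppose it is smooth. Since $e\leq d\,\delta_\Gamma$, we have $d\geq3$, so $c\leq5$.

We work on $Y_\Pi$, along which $p$ and the plane are fixed. Let $q$ be a quadratic form cutting out the conic on the plane. Then $T_\Pi\supset\bI+q\bV_2$, and $\overline T=T_\Pi/(\bI+q\bV_2)$ has dimension $2(c+6)-(2c+7)=5$. Let $\psi$ be the derivative of the conic along $Y_\Pi$. It maps $T_\Pi$ to the four-dimensional space of restrictions of $m_2$ to the conic. It is surjective, because the stabilizer of the flag acts transitively on the smooth conics of the plane through $p$.

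For $G\in\bI$ and $A,A'\in\bV_2$, relation \eqref{bracket} gives, on the conic,
\[
\psi(G)A\in\overline T,\qquad\psi(qA)A'-\psi(qA')A\in\overline T .
\]
The restriction of $\bV_2$ to the conic has dimension $\sum(2d_i-3)=12-c\geq7$. So the first relation forces $\psi(\bI)=0$. Suppose that $\psi(q\bV_2)$ has dimension $w$, with $1\leq w\leq4$. The $A$ with $\psi(qA)=0$ restrict to a space of dimension at least $12-c-w$. By the second relation, its product with $\psi(q\bV_2)$ lies in $\overline T$. By Hopf's lemma, the image of a complex bilinear map without zero divisors on nonzero spaces of dimensions $a$ and $b$ spans at least $a+b-1$ dimensions. This gives $5\geq11-c$, which is false.

Hence $\psi$ factors through $\overline T$, and its kernel there has dimension one. By Lemma~\ref{normal}(1) and equivariance, this kernel contains the restriction of $\xi F$ for every $\xi$ fixing $p$ and the conic. Take coordinates $(s:t)$ on the conic with $p=\{t=0\}$. The kernel then contains $(d_iF_i)$, which is nonzero by Lemma~\ref{count}, and $(t\,\partial_sF_i)$. Since $t\,\partial_s$ is nilpotent, it follows that $\partial_sF_i=0$ for all $i$. So some $F_i$ restricts to a nonzero multiple of $t^{2d_i}$. Its divisor on the surface $\Gamma$ contains the graph of $C$ with multiplicity $2d_i$. This gives $\delta_\Gamma\geq2e$, a contradiction.

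\underline{Step 3.} The conic is thus a sum of two lines, possibly equal, and one of them passes through $p$. This line defines a $1$-scroll $\ell$ with $\delta_\ell\leq\delta_\Gamma<2e/5$. (If the two lines are conjugate, we pull all bundles back to a double cover of $C$ and divide degrees by two.)

Let $\mathcal L=\ker(M\to M_\ell)$, a line bundle of degree $\delta-\delta_\ell$. Write the rank of the image of $\mathcal L\otimes\bV_1$ in $N_\Pi$ as $c+4+j$. This map factors through restriction of $\bV_1$ to the second line, so $j\leq2$. The quotient by the saturation of the image is supported on $\ell$ and has rank $c+3-j$, so $j\geq0$ by the bound of Step 1, whose proof is pointwise. By Lemma~\ref{line},
\[
\deg N_\Pi\geq(c+4+j)(\delta-\delta_\ell)+(c+3-j)(\delta_\ell-e)+(3-j)\delta_\ell .
\]
With \eqref{degPi} this yields $\tau\geq j(e+\delta)+(2-3j)\delta_\ell$. Since $e/7\leq\delta_\ell<2e/5$, we get $\tau\geq2e/7$ for $j=0,1,2$.
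\end{proof}

\subsection{Curves of type III}

\begin{proposition}
Theorem~\ref{tri} holds if $C$ is of type III.
\end{proposition}

\begin{proof}
Let $a_1\leq\dots\leq a_n\leq0$ be the slopes of $M_1$. Their sum is $-e$. By \eqref{hn}, $r_N\leq r_{M_1}$, so $\deg N\geq a_1+a_2+a_3$. Then \eqref{deg} gives
\[
-(a_4+\dots+a_n)\leq\tau .
\]
If $a_3=a_4$, the quotient of $M_1$ with slopes $<a_3$ is a scroll of rank at most $2$ and height at most $4\tau$, and (b) holds. Otherwise $(M_1)_{\leq a_3}$ is a $3$-scroll $\Lambda$ of height $\delta\leq\tau$. It is invariant, by the existence and uniqueness of the relative Harder--Narasimhan filtration \cite{HL}. If $c\geq3$ and $g\geq2$, then (c) holds. So we assume that $c\leq2$ or $\tau=0$.

The bundle $N_\Lambda$ has rank $3(c+2)$. By Lemma~\ref{normal}(2), its quotient bundles satisfy
\begin{equation}\label{king}
\rk R\leq(c+2)\,h_1(R).
\end{equation}
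By \eqref{hn}, its slopes are therefore, term by term, at least those of $M_\Lambda^{\oplus(c+2)}$. By \eqref{deg}, the total excess is at most $\tau+2\delta\leq3\tau$.

\smallskip
\underline{Case 1: $a_2>a_1+3\tau$.} The quotient $(N_\Lambda)_{\leq a_1+3\tau}$ has rank $c+2$ and degree at most $(c+2)a_1+3\tau$. It is supported on the $1$-scroll $\ell$ given by $(M_1)_{\leq a_1}$. Lemma~\ref{line} gives $2\delta_\ell\leq3\tau$, so (a) holds.

\smallskip
\underline{Case 2: $a_2\leq a_1+3\tau$ and $a_3>a_2+3\tau$.} The quotient $R=(N_\Lambda)_{\leq a_2+3\tau}$ has rank $2c+4$ and is supported on the $2$-scroll $\Pi$ given by $(M_1)_{\leq a_2}$. We have $h_1(R)=2$ by \eqref{king}. Moreover $\delta_\Pi-e=a_1+a_2$ and $\delta_\Pi=\delta-a_3\leq\tau+e/3$. The slopes of $E_2(R)$ are at most $a_2+3\tau$, so
\begin{equation}\label{tight}
\deg E_2(R)\leq\tfrac12\,h_2(R)\,(\delta_\Pi-e)+O(\tau).
\end{equation}
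We compare this with \eqref{E2}. If $h_2(R)=5$ we get $e=O(\tau)$. If $h_2(R)=4$ we get $\delta_\Gamma=O(\tau)$, and again $e=O(\tau)$. Otherwise Lemma~\ref{plane} shows that $h_2(R)=3$, and there are three possibilities for the pencil $I=I_2(R)$.

First suppose that it has no common factor. Then its base scheme in $\PP(Q_\Pi)$ has pure codimension two and contains the graph of $C$. Hence $e\leq H\cdot c_2(I^*\otimes\OO(2))=4\delta_\Pi-2\deg I$. By \eqref{tight}, $2\deg I\geq5\delta_\Pi-e+O(\tau)$. So $\delta_\Pi=O(\tau)$, and (b) holds.

Next suppose that $I=L\cdot P$ with $L(p)=0$. Then the image of $L\cdot\bV_1$ in $R$ has rank at most $c$. So $R$ has a quotient of rank at least $c+4$ supported on a line, contrary to \eqref{king}.

Finally suppose that $I=L\cdot P$ with $L(p)\neq0$. Then $I=\mathcal L\otimes M_\Pi$ for a line subbundle $\mathcal L\subset Q_\Pi$. Since $\deg\mathcal L\leq\delta_\Pi$, we get $\deg E_2(R)\geq\delta_\Pi-e$. By \eqref{tight}, $e-\delta_\Pi\leq O(\tau)$. As $\delta_\Pi\leq\tau+e/3$, (a) holds.

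\smallskip
\underline{Case 3: $a_3\leq a_1+6\tau$.} Now $a_1$ and all the slopes of $N_\Lambda$ are $-e/3+O(\tau)$. We have $\deg E_2(N_\Lambda)\geq-2e$. So either (a) holds or $h_2(N_\Lambda)\leq6$, and we assume the latter.

Suppose first that $c\geq3$, so that $\tau=0$. Then $\delta=0$, so each general fiber of $\mathcal C\to U$ lies in a $3$-plane $\Lambda$, which depends only on the point of $U$. The image under $dF$ of the normal sheaf of $C$ in $\Lambda$ has rank at most $2$. Hence it meets some summand $\OO_C(d_i)$ trivially. Let $G\in m_{d_i}$ satisfy $\mu_\Lambda(G)=0$. Then $\Lambda$ is stationary in the direction $G$, so the whole curve moves to first order inside $\Lambda$. By \eqref{dF}, $G$ vanishes on $C$. It follows that $I_2(N_\Lambda)$ is contained in the trivial bundle $J$ of quadrics containing $C$, and (b) holds.

Suppose now that $c\leq2$. Since $\rk N_\Lambda=3c+6$, the image $R\subset N_\Lambda$ of some summand $M_b$ of $\bM$ has rank at least $6$. Thus
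\begin{equation}\label{big}
\deg R\leq-2e+O(\tau).
\end{equation}
If $b=2$, then $J=\ker(M_2\to R)$ has degree $O(\tau)$ and contains $I_2(N_\Lambda)$, so (b) holds. If $b\geq3$, put
\[
J'=\ker\bigl(V_2\otimes\OO_C\to\Hom(M_1\otimes V_{b-3},N_\Lambda)\bigr),\qquad J=J'\cap M_2,
\]
where the map is multiplication into the summand $M_b$. The slopes of the target are at most $O(\tau)$, so $\deg J'=O(\tau)$. Also $J\supset I_2(N_\Lambda)$ has corank at most $6$ in $M_2$. If $J=J'$ we are done.

Otherwise the image of $J'$ in $\OO_C(2)$ is $\OO_C(2)(-D)$ for an effective divisor $D$, and
\[
\deg J=\deg D-2e+O(\tau).
\]
Let $J_b=J'\cdot V_{b-2}\subset V_b\otimes\OO_C$, and let $A\subset R$ be the image of $J_b\cap M_b$. The sheaf $M_b/(J_b\cap M_b)$ has colength $\deg D$ in the globally generated sheaf $(V_b\otimes\OO_C)/J_b$. Hence $\deg R/A\geq-\deg D$. On the other hand, $J'\cdot M_{b-2}$ maps to zero in $N_\Lambda$, so $A$ is a quotient of $J\otimes\OO_C(b-2)$.

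If $A\neq0$, then $\deg A\geq\deg J+e$, so $\deg R\geq-e+O(\tau)$, and \eqref{big} gives (a). If $A=0$, then \eqref{big} gives $\deg D\geq2e+O(\tau)$. So $\deg J=O(\tau)$, and (b) holds.
\end{proof}

The four propositions of this section prove Theorem~\ref{tri}.

\section{Hyperbolicity outside the lines}\label{s4}

There are countably many pairs $(e,g)$. For each of them, the equations $F$ such that $X$ contains an integral curve of degree $e$ and geometric genus $g$ form a constructible set. So a pair which occurs on a very general $X$ occurs in a family as in \S\ref{setup}, and it is enough to treat a very general member of such a family.

\begin{proposition}\label{low}
If $X$ is very general, every integral curve of degree $e\geq2$ in $X$ has geometric genus at least $2$.
\end{proposition}

\begin{proof}
If $g\leq1$, then $\tau=0$ and only case (b) of Theorem~\ref{tri} can hold. The subbundle $J$ of $V_2\otimes\OO_C$ has degree zero, so it is a constant space of quadrics. These contain the curve, which therefore imposes at most $7$ conditions on quadrics. An integral curve spanning $\PP^r$ imposes at least $2r+1$ conditions, with equality only for rational normal curves. So our curve is planar or a twisted cubic, contrary to Lemma~\ref{count}.
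\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{low} we have $g\geq2$, so $\tau=2g-2$. We must show that $e=O(\tau)$ in cases (b) and (c) of Theorem~\ref{tri}. In case (c), let $J$ be the bundle of quadrics containing the $3$-scroll. In both cases $\eta=-\deg J$ is $O(\tau)$.

The base locus of the general fiber of $J$ contains no surface of $X$. In case (c) this is Lemma~\ref{count}(3). In case (b) it holds because $X$ contains no plane, and any other integral surface imposes at least $9$ conditions on quadrics.

Intersecting $J$ with general constant subspaces of $V_2$ of codimension $\rk J-1$, we get line subsheaves of degree at least $-\eta$, and these span the general fiber of $J$. Each defines a divisor of class $2H+\eta'f$, with $0\leq\eta'\leq\eta$, which contains the graph of $C$. We cut $X\times C$ properly by three such divisors in turn, keeping each time a component that contains the graph. This is possible by the previous paragraph. We obtain an integral surface $S\subset X\times C$ containing the graph. Since $H$ and $f$ are nef, its fibers over $C$ have degree at most $8\deg X$, and
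\[
H^2\cdot S\leq H^2\cdot(2H+\eta f)^3\cdot(X\times C)=12\,\eta\deg X=O(\tau).
\]
If one component of the general fiber of $S$ were a line, all would be, and $p$ would lie on a line of $X$. So these components have genus at least $2$, by Proposition~\ref{low}. Proposition~\ref{height} now gives $e=O(\tau)$.
\end{proof}

All the constants in the proof can be computed, but we have made no attempt to optimize them. We close with the question that this leaves.

\begin{question}
For each of the eleven families, what is the largest $\varepsilon$ for which Theorem~\ref{main} holds, and which curves come closest to equality?
\end{question}

\end{document}
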